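\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\pos}{\mathrm{pos}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openprob}{Open Problem}

\begin{document}
\title{Volume Doubling and the Multiplicity of the Second Laplacian Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest possible multiplicity of the second Laplacian eigenvalue of a regular graph with doubling and Poincar\'e constants at most $K$ is $\exp(\Theta(\log^2K))$. Thus the upper bound proved by Lee and Makarychev in 2008 is optimal. For abelian Cayley graphs with doubling constant at most $K$, we show that the answer is instead $\exp(\Theta(\log K\log\log K))$, so no bound polynomial in $K$ holds for Cayley graphs. For arbitrary Cayley graphs of degree at most $d$, where $\log^2K\le d\le K$, the largest possible number of eigenvalues in $[\lambda_2,2\lambda_2]$ is $d^{\Theta(\log K)}$. The multiplicity lower bounds come from a way of adding edges to a graph which regularizes the growth of its balls without splitting its second eigenspace.
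\end{abstract}

\tableofcontents

\section{Introduction}

A recurring principle in geometric analysis is that a space of slow volume growth has little room for harmonic functions or low eigenfunctions. It underlies the theorem of Colding and Minicozzi \cite{CM97} on harmonic functions of polynomial growth, and Kleiner's proof \cite{Kle10} of Gromov's theorem. Lee and Makarychev \cite{LM08} gave the principle a quantitative form for finite graphs.

Let $X$ be a finite connected $d$-regular graph with Laplacian $\Delta f(x)=f(x)-\frac1d\sum_{y\sim x}f(y)$. Write $0=\lambda_1<\lambda_2\le\cdots$ for its eigenvalues and $m_2(X)$ for the multiplicity of $\lambda_2$. The \emph{doubling constant} of $X$ is
\[
c_X:=\max_{x,\;R>0}\frac{|B(x,2R)|}{|B(x,R)|},
\]
where balls are closed and $R$ is real. The \emph{Poincar\'e constant} $P_X$ is the least $P$ such that
\begin{equation}\label{eq:poincare}
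\sum_{y\in B(x,R)}|f(y)-\bar f|^2\le PR^2\sum_{y\in B(x,3R)}|\nabla f|^2(y)
\end{equation}
for all $x$, $R$ and $f$. Here $\bar f$ is the mean of $f$ on $B(x,R)$, and $|\nabla f|^2(y):=\frac1{2d}\sum_{z\sim y}|f(y)-f(z)|^2$.

\begin{theorem}[{\cite[Theorem 3.1]{LM08}}]\label{thm:LM}
If $X$ is a connected regular graph with $c_X,P_X\le K$, then $m_2(X)\le\exp(O(\log^2K))$. For Cayley graphs, the same conclusion follows from $c_X\le K$ alone.
\end{theorem}

Theorem \ref{thm:LM} gives an effective analogue of a step in Gromov's theorem for finite groups \cite{LM08}. It is also one of the few general constraints on the graphs sought in connection with equiangular lines (see the survey \cite{Zha24}). Its dependence on $K$ has remained undetermined. The complete graph has multiplicity $K-1$, and we are aware of no earlier example whose multiplicity grows faster than a power of $K$. A polynomial bound would be a natural guess. Indeed, $\log K$ plays the role of dimension, and the first nonzero eigenvalue of a flat torus has multiplicity at most exponential in the dimension.

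Our first result is that the square in the exponent is necessary.

\begin{theorem}\label{thm:main}
For every sufficiently large $K$, there is a simple connected regular graph $X$ with $c_X,P_X\le K$ and
\[
m_2(X)\ge\exp(\Omega(\log^2K)).
\]
\end{theorem}

The main ingredient in the proof is an operation that we call \emph{padding}. We begin with a graph whose second eigenvalue is highly degenerate but whose balls grow much too abruptly. We then add a large number of lightly weighted edges, which take over the metric. An arbitrary perturbation of this kind would split the eigenvalue, however small its weight. We arrange for every new neighborhood to be invariant under a small group of translations, over which every second eigenfunction sums to zero. The new edges then only shift the eigenvalue. Padding is described in Section \ref{sec:padding}, and is combined with a subdivision argument to prove Theorem \ref{thm:main} in Section \ref{sec:main}.

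\subsection{Cayley graphs}

The graphs of Theorem \ref{thm:main} admit a free action of an abelian group with at most $K$ orbits. When there is just one orbit the answer changes, although it is still not polynomial.

\begin{theorem}\label{thm:abelian}
The maximum of $m_2(X)$ over all connected Cayley graphs $X$ of finite abelian groups with $c_X\le K$ is
\[
\exp(\Theta(\log K\log\log K)).
\]
\end{theorem}

The upper bound is proved in Section \ref{sec:abelian}. It needs only a polynomial bound on the sizes of balls, rather than doubling, and it counts all eigenvalues up to $\lambda_2\cdot\mathrm{polylog}(K)$. The matching example appears in Section \ref{sec:ex-abelian}.

For general groups, we determine the number of eigenvalues close to $\lambda_2$. Let $m_X(I)$ be the number of eigenvalues of $\Delta$ in an interval $I$.

\begin{theorem}\label{thm:window}
Let $K$ be sufficiently large.
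\begin{enumerate}
\item Every connected Cayley graph $X$ of degree at most $d$ with $c_X\le K$ satisfies
\[
m_X([0,2\lambda_2])\le(d\log K)^{O(\log K)}.
\]
\item If $\log^2K\le d\le K$, then some connected Cayley graph $X$ of degree at most $d$ with $c_X\le K$ satisfies
\[
m_X\big([\lambda_2,(1+2d^{-1/10})\lambda_2]\big)\ge d^{\Omega(\log K)}.
\]
\end{enumerate}
\end{theorem}

The first part, a short refinement of the argument in \cite{LM08}, is proved in Appendix \ref{sec:appendix}. It improves Theorem \ref{thm:LM} to $K^{O(\log\log K)}$ for Cayley graphs of degree $\mathrm{polylog}(K)$. The second part is proved in Section \ref{sec:ex-lamp}. At $d=K$ it shows that a Cayley graph can have $\exp(\Omega(\log^2K))$ eigenvalues agreeing with $\lambda_2$ to relative error $O(K^{-1/10})$.

\begin{remark}[The Remaining Case]
We do not determine the order of the \emph{exact} multiplicity for nonabelian Cayley graphs of unrestricted degree. Theorems \ref{thm:LM} and \ref{thm:abelian} place it between $K^{\Omega(\log\log K)}$ and $K^{O(\log K)}$. We return to this in Section \ref{sec:open}.
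\end{remark}

\subsection{Related work}

\paragraph{Multiplicity on Abelian Groups.}
The closest work besides \cite{LM08} is that of d'Orsi, Jones, Ruotolo, Vadhan and Zhang \cite{DJRVZ}. They prove the tight bound $m_2\le2^{O(d)}$ for abelian Cayley graphs of degree $d$, improving the bound $2^{O(d^2)}$ given by Theorem \ref{thm:LM}. This is incomparable with Theorem \ref{thm:abelian}, since the doubling constant can be anywhere from about $d$ to exponential in $d$. The large multiplicities in our abelian examples occur when the degree is a power of $K$.

\paragraph{Graphs with Large Multiplicity.}
The use of linear codes to obtain abelian Cayley graphs with large multiplicity appears in \cite[Section 7]{DJRVZ}. We use Reed--Solomon codes, for which the eigenvalue computation is the one known for Wenger graphs \cite{CLL14}. Haiman, Schildkraut, Zhang and Zhao \cite{HSZZ} construct bounded degree graphs with large second eigenvalue multiplicity, using group representations and subdivision of edges. Their multiplicity is measured against the number of vertices, with no condition on volume growth. Our formula for the spectrum of a subdivision is a discrete version of von Below's \cite{vB85}.

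\paragraph{Sparsification.}
Step 2 of the proof of Theorem \ref{thm:abelian-upper} shows that few generators can have a large effect on a character of small eigenvalue. Bounds of this kind, in terms of the order of the group, are central to the sparsification of codes and Cayley graphs \cite{KPS24,HLMPZ}. We need one that depends only on the growth of small balls.

\subsection{Notation}

Logarithms are natural unless a base is shown, and all implied constants are absolute. Functions are complex valued.

\paragraph{Weighted Graphs.}
A \emph{weighted graph} $H$ on a finite set $V$ is a symmetric function $\omega:V\times V\to\Z_{\ge0}$ vanishing on the diagonal. All our weighted graphs are regular, meaning that $d_H:=\sum_v\omega(u,v)$ does not depend on $u$. The combinatorial Laplacian
\[
L_Hf(u):=\sum_v\omega(u,v)(f(u)-f(v))
\]
satisfies $0\preceq L_H\preceq2d_H$. Balls and the doubling constant refer to the unweighted graph formed by the pairs of positive weight. We add weighted graphs, and multiply them by integers, by operating on their weights.

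\paragraph{Groups.}
A weighted Cayley graph is a weighted graph on a group which is invariant under left translations. In a Cayley graph, $B(R)$ is the ball about the identity. For a subset $U$ of an abelian group, $rU$ is its $r$-fold sumset. Intervals such as $[-r,r]$ consist of integers when used as subsets of $\Z$.

\section{Padding an Eigenspace}\label{sec:padding}

In this section we collect the three tools used in our constructions. The first says when extra edges leave the second eigenspace intact.

\begin{lemma}[Padding]\label{lem:pad}
Let $H$ and $Q$ be weighted graphs on the same vertex set, with $H$ connected. Let $E$ be the eigenspace of the second smallest eigenvalue $\mu$ of $L_H$, and suppose that every larger eigenvalue is at least $\mu+g$. Suppose also that $L_Q$ acts on $E$ as a scalar. If $W$ is a positive integer with $Wg>2d_Q$, then $E$ is the eigenspace of the second smallest eigenvalue of $L_{WH+Q}$.
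\end{lemma}

\begin{proof}
Let $\beta\in[0,2d_Q]$ be the scalar. The operator $WL_H+L_Q$ vanishes on constants and acts on $E$ as $W\mu+\beta>0$. It therefore preserves the orthogonal complement of these two spaces. On that complement it is at least $W(\mu+g)>W\mu+\beta$.
\end{proof}

The second tool converts weighted graphs to simple graphs, at a cost polynomial in the weighted degree.

\begin{lemma}[Removal of Weights]\label{lem:simple}
Let $Y$ be a connected weighted graph on $V$, and put $N:=2d_Y+1$. There is a simple connected $3d_Y$-regular graph $X$ on $V\times\Z/N$ with the following properties.
\begin{enumerate}
\item The smallest $|V|$ eigenvalues of $L_X$ are the eigenvalues of $L_Y$, and all others are strictly larger.
\item $|B_Y(u,R)|\le|B_X((u,z),R)|\le N|B_Y(u,R)|$ for all $u,z,R$. In particular, $c_X\le Nc_Y$.
\item If $\Gamma$ acts on $Y$ preserving weights, then $\Gamma\times\Z/N$ acts on $X$ by automorphisms. In particular, if $Y$ is a weighted Cayley graph of $\Gamma$, then $X$ is a Cayley graph of $\Gamma\times\Z/N$.
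\end{enumerate}
\end{lemma}

\begin{proof}
As $N$ is odd, for each $0\le k\le d_Y$ we may fix a set $J_k=-J_k\subset\Z/N$ of size $k$. For $u\ne v$, join $(u,z)$ to $(v,z')$ when $z'-z\in J_{\omega(u,v)}$. Also place a complete graph on each fiber $\{u\}\times\Z/N$. The degree is $d_Y+N-1=3d_Y$, and the third property is clear.

On functions that are constant on fibers, $L_X$ acts as $L_Y$. On the orthogonal complement, the complete graphs alone give $L_X\succeq N>2d_Y$. This proves the first property.

The projection to $V$ sends each edge to an edge or a point, and each edge of $Y$ lifts from every point above either endpoint. Hence $B_X((u,z),R)$ projects onto $B_Y(u,R)$, which proves the second property.
\end{proof}

The third tool supplies the degenerate eigenvalue. Let $q$ be a prime and let $3\le n\le q/2$. Define
\begin{equation}\label{eq:RS}
A:=\F_q^n,\qquad A_0:=\{0\}^{n-1}\times\F_q,\qquad
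\Sigma:=\{c(1,t,\ldots,t^{n-1}):c\in\F_q^\times,\ t\in\F_q\}.
\end{equation}
The set $\Sigma$ is symmetric, has $q(q-1)$ elements, and generates $A$. Index the characters of $A$ by polynomials $p(t)=\sum_{i<n}p_it^i$ over $\F_q$, setting $\chi_p(a):=\exp(\frac{2\pi\mathrm{i}}q\sum_ip_ia_i)$. Let $z(p)$ be the number of roots of $p$ in $\F_q$, and let $\cF:=\{\chi_p:z(p)=n-1\}$.

\begin{lemma}[Reed--Solomon Characters]\label{lem:RS}
For every $p$,
\begin{equation}\label{eq:rho}
\rho(\chi_p):=\frac1{|\Sigma|}\sum_{x\in\Sigma}\chi_p(x)=\frac{z(p)-1}{q-1}.
\end{equation}
Among nontrivial characters, $\rho$ is maximized exactly on $\cF$. Every character in $\cF$ is nontrivial on $A_0$, and
\[
|\cF|=(q-1)\binom q{n-1}\ge(q/n)^{n-1}.
\]
\end{lemma}

\begin{proof}
The sum of $\exp(2\pi\mathrm{i}\,cp(t)/q)$ over $c\ne0$ is $q-1$ if $p(t)=0$, and is $-1$ otherwise. This gives \eqref{eq:rho}. A nonzero $p$ has at most $n-1$ roots. If it has exactly $n-1$, then it is determined by its roots and its coefficient $p_{n-1}$, which must be nonzero.
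\end{proof}

It is the last observation, that $p_{n-1}\ne0$ throughout $\cF$, which makes padding possible: every character in $\cF$ sums to zero on every union of cosets of $A_0$.

\section{Lower Bound on Eigenvalue Multiplicity}\label{sec:main}

In this section we prove the following more precise form of Theorem \ref{thm:main}.

\begin{theorem}[Detailed Theorem \ref{thm:main}]\label{thm:main-detailed}
There is an absolute constant $C\ge3$ such that the following holds. For every sufficiently large prime $q$, with $n:=\lceil\log q\rceil$, there is a simple connected regular graph $X$ satisfying
\[
c_X,P_X\le q^C\qquad\text{and}\qquad m_2(X)=(q-1)\binom q{n-1}.
\]
An abelian group of automorphisms acts freely on the vertices of $X$ with at most $q^3$ orbits.
\end{theorem}

The multiplicity here is at least $(q/n)^{n-1}=\exp((1-o(1))\log^2q)$. Theorem \ref{thm:main} follows by choosing $q\in[K^{1/C}/2,K^{1/C}]$.

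To control the Poincar\'e constant, we adapt the path counting argument of Kleiner and Saloff-Coste \cite{Kle10} to actions with several orbits.

\begin{lemma}[Poincar\'e Inequality]\label{lem:poincare}
Let $X$ be a connected $d$-regular graph, and let $\Gamma$ be a group of automorphisms acting freely on its vertices with $T$ orbits. Suppose that $|B(y,R)|\le\kappa|B(x,R)|$ for all $x,y,R$. Then $P_X\le4dT\kappa c_X$.
\end{lemma}

\begin{proof}
For each ordered pair of vertices choose a geodesic between them. Since $\Gamma$ acts freely, we can make these choices $\Gamma$-equivariant. Fix $B=B(x,R)$. The geodesic between $y,z\in B$ has length at most $2R$ and lies in $B(x,2R)$. By Cauchy--Schwarz, $|f(y)-f(z)|^2$ is at most $2R$ times the sum of the squared increments of $f$ along it.

There are at most $T\kappa c_X|B|$ orbits of pairs at distance at most $2R$. By freeness, a given directed edge is the $i$th step of the geodesic of at most one pair in each orbit. Summing over the at most $2R$ values of $i$, we obtain
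\[
2|B|\sum_{y\in B}|f(y)-\bar f|^2=\sum_{y,z\in B}|f(y)-f(z)|^2
\le4R^2\,T\kappa c_X|B|\cdot2d\sum_{y\in B(x,2R)}|\nabla f|^2(y).\qedhere
\]
\end{proof}

The construction has four steps. The graph $\Cay(A,\Sigma)$ has the required multiplicity, but its diameter is at most $n$, far too small for a graph of its size to be doubling. We first stretch its edges into paths of length $q$, which preserves the multiplicity. We then lay these paths along a discrete torus, and pad with all the short edges of the torus. Finally, we remove the weights.

\begin{proof}[Proof of Theorem \ref{thm:main-detailed}]
Take $A,A_0,\Sigma$ as in \eqref{eq:RS}, and let
\[
V:=A\times\Sigma\times\{0,1,\ldots,q-1\}.
\]
The group $A$ acts freely on $V$ by translating the first coordinate, with $T:=q|\Sigma|\le q^3$ orbits.

\medskip
\noindent{\em Step 1: the subdivided graph.}
Define a weighted graph $H$ on $V$ as follows. For all $a\in A$ and $x,y\in\Sigma$, join
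\begin{itemize}
\item $(a,y,0)$ to $(a,x,1)$ with weight $1$;
\item $(a,x,j)$ to $(a,x,j+1)$ with weight $|\Sigma|$, for $1\le j\le q-2$;
\item $(a,x,q-1)$ to $(a+x,y,0)$ with weight $1$.
\end{itemize}
Thus each $a\in A$ is represented by $|\Sigma|$ twin vertices, and a path of length $q$ leads from these to the twins representing $a+x$. The graph $H$ is connected, $A$-invariant, and regular of degree $2|\Sigma|$. Write $L_H=|\Sigma|(2I-M)$. The largest eigenvalue of $M$ is $2$, and it is simple.

For a character $\chi$ of $A$, let $V_\chi$ be the space of functions $f(a,x,j)=\chi(a)g(x,j)$. These spaces are $M$-invariant and together span all functions. We look in $V_\chi$ for an eigenfunction with eigenvalue $2\cos\theta$, where $0<\theta<\pi/q$. The equation at $(a,y,0)$ is
\begin{equation}\label{eq:hub}
2\cos\theta\cdot g(y,0)=\frac1{|\Sigma|}\sum_{x\in\Sigma}\Big(g(x,1)+\overline{\chi(x)}\,g(x,q-1)\Big).
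\end{equation}
It forces $g(y,0)$ to have a value $h$ independent of $y$. Put $g(x,q):=\chi(x)h$. The remaining equations then read
\[
2\cos\theta\cdot g(x,j)=g(x,j-1)+g(x,j+1)\qquad(1\le j\le q-1).
\]
Since $\sin q\theta\ne0$, they have the unique solution
\[
g(x,j)=h\,\frac{\sin((q-j)\theta)+\chi(x)\sin(j\theta)}{\sin q\theta}.
\]
In particular, $h\ne0$ for a nonzero eigenfunction. Substituting in \eqref{eq:hub} gives
\[
\cos\theta\sin q\theta=\sin((q-1)\theta)+\rho(\chi)\sin\theta,
\]
which is equivalent to $\cos q\theta=\rho(\chi)$.

It follows that $M$ has exactly one eigenvalue in $(2\cos\frac\pi q,2)$ for each nontrivial character $\chi$, namely
\[
2\cos\theta_\chi,\qquad\theta_\chi:=\frac1q\arccos\rho(\chi),
\]
and no others in that interval. By Lemma \ref{lem:RS}, the second eigenspace $E$ of $L_H$ satisfies
\begin{equation}\label{eq:E}
\dim E=|\cF|,\qquad E\subset\bigoplus_{\chi\in\cF}V_\chi.
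\end{equation}

We also need the gap above this eigenvalue. On $\cF$ we have $\rho=\frac{n-2}{q-1}\in[0,\frac12]$, so the corresponding angle $\theta_*$ lies in $[\frac1q,\frac\pi{2q}]$. For every other nontrivial character, $\rho$ is smaller by at least $\frac1{q-1}$. The derivative of $\arccos$ has absolute value at least $1$. Hence every eigenvalue of $M$ below $2\cos\theta_*$ is at most $2\cos(\theta_*+\frac1{q(q-1)})$. The gap for $L_H$ is therefore at least
\begin{equation}\label{eq:gap}
|\Sigma|\cdot\frac{2\sin\theta_*}{q(q-1)}=2\sin\theta_*\ge\frac1q.
\end{equation}

\medskip
\noindent{\em Step 2: placing the paths on a torus.}
Let
\[
U:=\{-1,0,1\}^{n-1}\times\F_q\subset A.
\]
This set is symmetric, contains $0$, and is a union of cosets of $A_0$. By our choice of $n$, it has size $3^{n-1}q\le q^3$. Since $qU=A$, for each $x\in\Sigma$ we can choose a sequence
\[
0=\gamma_x(0),\ \gamma_x(1),\ \ldots,\ \gamma_x(q)=x
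\]
whose increments lie in $U$. Define the \emph{position} of a vertex by
\[
\pos(a,x,j):=a+\gamma_x(j).
\]
The position map commutes with translations, and each position is occupied by exactly $T$ vertices. The positions of the endpoints of any edge of $H$ differ by an element of $U$.

\medskip
\noindent{\em Step 3: padding.}
Let $Q$ join, with weight $1$, every two distinct vertices whose positions differ by an element of $U$. Then $Q$ is $A$-invariant, $d_Q=T|U|-1$, and
\begin{equation}\label{eq:LQ}
L_Qf(u)=T|U|\,f(u)-\sum_{v:\ \pos(v)\in\pos(u)+U}f(v).
\end{equation}
Suppose that $f\in V_\chi$ with $\chi\in\cF$. By Lemma \ref{lem:RS}, there is $b\in A_0$ with $\chi(b)\ne1$. Translation by $b$ permutes the vertices $v$ in the sum in \eqref{eq:LQ}, and it multiplies $f$ by $\chi(b)$. The sum must therefore vanish. By \eqref{eq:E}, $L_Q$ acts on $E$ as the scalar $T|U|$.

Set $W:=2qT|U|$ and $Y:=WH+Q$. By \eqref{eq:gap} and Lemma \ref{lem:pad}, the second eigenvalue of $L_Y$ has multiplicity exactly $|\cF|$. Also $d_Y=2W|\Sigma|+d_Q=q^{O(1)}$.

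\medskip
\noindent{\em Step 4: the geometry.}
By Step 2, every edge of $H$ is also an edge of $Q$, so $Y$ and $Q$ have the same balls. For every vertex $u$ and every integer $r\ge1$,
\[
|B_Y(u,r)|=T\,|rU|=Tq\min(2r+1,q)^{n-1}.
\]
If $R<1$, then $|B_Y(u,2R)|\le T|U|$. If $R\ge1$ and $r=\lfloor R\rfloor$, then $\lfloor2R\rfloor\le2r+1$, so doubling the radius multiplies the volume by at most $3^{n-1}$. Hence $c_Y\le T|U|\le q^6$.

Apply Lemma \ref{lem:simple} to $Y$. The resulting graph $X$ has $m_2(X)=|\cF|$. Its degree, the integer $N$, and its doubling constant are all $q^{O(1)}$. The group $A\times\Z/N$ acts freely on $X$ with $T$ orbits. Balls of equal radius have equal size in $Y$, so their sizes agree up to a factor $N$ in $X$. Lemma \ref{lem:poincare}, with $\kappa=N$, now gives $P_X\le q^{O(1)}$.
\end{proof}

\section{Upper Bound for Abelian Groups}\label{sec:abelian}

In a Cayley graph with $c_X\le K$, we have $|B(1/2)|=1$. Iterating the doubling condition gives
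\begin{equation}\label{eq:growth}
|B(r)|\le(4r)^\ell\qquad\text{for all }r\ge1,
\end{equation}
with $\ell=\log_2K$. The upper bound in Theorem \ref{thm:abelian} is therefore the case $\tau=1$ of the following result.

\begin{theorem}[Implies the Upper Bound in Theorem \ref{thm:abelian}]\label{thm:abelian-upper}
Let $X=\Cay(G,S)$ be a connected Cayley graph of a finite abelian group, satisfying \eqref{eq:growth} for some $\ell\ge2$. Then for every $\tau\ge1$,
\[
m_X([0,\tau\lambda_2])\le(\tau\ell)^{O(\ell)}.
\]
\end{theorem}

Distinct characters are at distance at least $\sqrt{2\lambda_2}$ in mean square on $S$, so this is a packing problem. We divide the generators into two classes. On the first, all the relevant characters have small arguments, and these arguments lie in a real vector space of dimension $O(\ell)$. We show that the second class is a small fraction of $S$. Characters that are distinguished by it must then differ substantially on it, and so are linearly independent on a small ball.

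\begin{proof}
Put $\lambda:=\lambda_2$. The eigenvalue of a character $\chi$ is $\lambda(\chi)=\frac1{2|S|}\sum_{s\in S}|\chi(s)-1|^2$. Let $\Lambda:=\{\chi:\lambda(\chi)\le\tau\lambda\}$. For distinct characters $\chi,\chi'$,
\begin{equation}\label{eq:separated}
\frac1{|S|}\sum_{s\in S}|\chi(s)-\chi'(s)|^2=2\lambda(\chi\overline{\chi'})\ge2\lambda.
\end{equation}
Write $\chi(s)=e^{\mathrm{i}\theta_\chi(s)}$ with $\theta_\chi(s)\in(-\pi,\pi]$, so that $\frac2\pi|\theta_\chi(s)|\le|\chi(s)-1|$. Set $k:=\lceil4\ell\rceil$ and
\[
S_0:=\{s\in S:|\theta_\chi(s)|\le k^{-2}\text{ for all }\chi\in\Lambda\},\qquad S_1:=S\setminus S_0.
\]
By \eqref{eq:growth},
\begin{equation}\label{eq:smallball}
|B(k^2)|\le(2k)^{k/2}<\min\big\{(k+1)^k,\ 2^{k^2}\big\}.
\end{equation}

\medskip
\noindent{\em Step 1: the generators in $S_0$.}
Take any $s_1,\ldots,s_k\in S_0$. The sums $\sum_ia_is_i$ with $a_i\in\{0,\ldots,k\}$ lie in $B(k^2)$, so two of them coincide by \eqref{eq:smallball}. This gives a nontrivial relation $\sum_ia_is_i=0$ with $|a_i|\le k$. For each $\chi\in\Lambda$, the number $\sum_ia_i\theta_\chi(s_i)$ lies in $2\pi\Z$ and has absolute value at most $1$, so it is zero. Thus any $k$ columns of the real matrix $(\theta_\chi(s))_{\chi\in\Lambda,\,s\in S_0}$ are linearly dependent, and its rank is less than $k$.

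Equip the row space with the norm $\|\theta\|^2:=\frac1{|S|}\sum_{s\in S_0}\theta(s)^2$. Each row satisfies $\|\theta_\chi\|^2\le\frac{\pi^2}2\lambda(\chi)\le5\tau\lambda$. The usual volume argument covers the rows by at most $(1+4\sqrt{5\tau})^k\le(10\sqrt\tau)^k$ balls of radius $\sqrt\lambda/2$. Hence there is $\Lambda'\subset\Lambda$ with
\begin{equation}\label{eq:subfamily}
|\Lambda|\le(10\sqrt\tau)^k|\Lambda'|
\end{equation}
such that $\|\theta_\chi-\theta_{\chi'}\|^2\le\lambda$ for all $\chi,\chi'\in\Lambda'$. Since $|\chi(s)-\chi'(s)|\le|\theta_\chi(s)-\theta_{\chi'}(s)|$, inequality \eqref{eq:separated} gives
\begin{equation}\label{eq:sepS1}
\frac1{|S|}\sum_{s\in S_1}|\chi(s)-\chi'(s)|^2\ge\lambda\qquad\text{for distinct }\chi,\chi'\in\Lambda'.
\end{equation}
If $|\Lambda'|=1$ we are done. We may therefore assume that $|\Lambda'|\ge2$, and hence that $S_1$ is nonempty.

\medskip
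\noindent{\em Step 2: the set $S_1$ is small.}
We claim that
\begin{equation}\label{eq:density}
p:=|S_1|/|S|\le8k^{10}\tau\lambda.
\end{equation}
For each $s\in S_1$, fix $\chi_s\in\Lambda$ with $|\chi_s(s)-1|\ge\frac1{2k^2}$. Sample $s_1,\ldots,s_{k^2}$ independently and uniformly from $S_1$. By \eqref{eq:smallball}, two of their $2^{k^2}$ subset sums coincide. So for some $j$, the element $s_j$ is a combination of the other $s_i$ with coefficients in $\{0,\pm1\}$. For this $j$,
\[
\frac1{2k^2}\le|\chi_{s_j}(s_j)-1|\le\sum_{i:\,i\ne j}|\chi_{s_j}(s_i)-1|.
\]
By Cauchy--Schwarz, every outcome of the sampling therefore satisfies
\[
\frac1{4k^4}\le k^2\sum_{(i,j):\,i\ne j}|\chi_{s_j}(s_i)-1|^2.
\]
For $i\ne j$, independence gives $\E|\chi_{s_j}(s_i)-1|^2\le2\tau\lambda/p$. Taking expectations yields $\frac1{4k^4}\le2k^6\tau\lambda/p$, which is \eqref{eq:density}.

\medskip
\noindent{\em Step 3: the generators in $S_1$.}
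Let $\xi$ be a random element of $G$ which is $0$ with probability $\frac12$. Otherwise it is $\pm s$, with $s\in S_1$ and the sign both uniform. Put $\eta:=1/(32k^{10}\tau)$. For distinct $\chi,\chi'\in\Lambda'$, inequalities \eqref{eq:sepS1} and \eqref{eq:density} imply
\[
\E\big[\chi(\xi)\overline{\chi'(\xi)}\big]=1-\frac1{4|S_1|}\sum_{s\in S_1}|\chi(s)-\chi'(s)|^2\in[0,1-\eta].
\]
Let $M:=|\Lambda'|$ and $t:=\lceil\eta^{-1}\log M\rceil$. Let $\nu$ be the law of the sum of $t$ independent copies of $\xi$. The Gram matrix of $\Lambda'$ in $L^2(\nu)$ has ones on the diagonal and entries in $[0,1/M]$ elsewhere. It is strictly diagonally dominant, hence invertible. As $\nu$ is supported in $B(t)$, we obtain
\[
M\le|B(t)|\le(256k^{10}\tau\log M)^\ell.
\]
Using $\log M\le2\ell M^{1/(2\ell)}$, we conclude that $M\le(512\,\ell k^{10}\tau)^{2\ell}$. Together with \eqref{eq:subfamily} and $k\le5\ell$, this proves the theorem.
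\end{proof}

\section{Examples of Cayley Graphs}\label{sec:examples}

We now give the examples showing that our two upper bounds for Cayley graphs are sharp.

\subsection{A Padded Reed--Solomon Graph}\label{sec:ex-abelian}

The subdivision in Section \ref{sec:main} destroys vertex transitivity, so here we pad $\Cay(A,\Sigma)$ directly. The padding is chosen to exhaust the group before the generators in $\Sigma$ can contribute much to the volume of a ball.

\begin{prop}\label{prop:abelian-lower}
For every sufficiently large integer $b$, with $n:=b^2$, there is a connected Cayley graph $X$ of a finite abelian group such that $c_X\le e^{12n}$ and $m_2(X)\ge n^{n-1}$.
\end{prop}

Taking $b=\lfloor\sqrt{(\log K)/12}\rfloor$ gives $m_2(X)\ge K^{(1/12-o(1))\log\log K}$, which completes the proof of Theorem \ref{thm:abelian}.

\begin{proof}
Choose a prime $q\in[b^4,2b^4]$, and take $A,A_0,\Sigma$ as in \eqref{eq:RS}. Define a homomorphism $\pi:\Z^{5n}\to A$ by
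\[
\pi(u)_i:=\sum_{j=0}^4u_{ij}b^j\pmod q.
\]
Let $I_r:=\pi([-r,r]^{5n})$. As $q\le b^5$, expansion in base $b$ shows that $I_b=A$. Put $U:=I_1+A_0$, a symmetric set containing $0$ with $|U|\le3^{5n}q$.

Let $H:=\Cay(A,\Sigma)$ and $Q:=\Cay(A,U\setminus\{0\})$. By \eqref{eq:rho}, the eigenvalue of $L_H$ at $\chi_p$ is $q(q-z(p))$. Its second eigenspace is thus spanned by $\cF$, and the gap above it is at least $q$. Since $U$ is a union of cosets of $A_0$, each $\chi\in\cF$ satisfies
\[
L_Q\chi=\Big(|U|-\sum_{u\in U}\chi(u)\Big)\chi=|U|\chi.
\]
Apply Lemma \ref{lem:pad} with $W=|U|$. The second eigenvalue of the weighted Cayley graph $Y:=|U|H+Q$ then has multiplicity $|\cF|\ge(q/n)^{n-1}\ge n^{n-1}$.

For every integer $r\ge0$,
\[
I_r\subset B_Y(r)\subset I_r+A_0+r(\Sigma\cup\{0\}).
\]
Fix $R>0$ and let $r=\lfloor R\rfloor$. If $r\ge b$, then $B_Y(R)=A$. Suppose that $r<b$. Three translates of $[-r,r]$ cover $[-2r-1,2r+1]$, so $|I_{2r+1}|\le3^{5n}|I_r|$. Since $|\Sigma\cup\{0\}|\le q^2$,
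\[
|B_Y(2R)|\le|B_Y(2r+1)|\le3^{5n}|I_r|\cdot q\cdot q^{2(2r+1)}\le3^{5n}q^{4b}\,|B_Y(R)|.
\]
Now $q^{4b}=e^{O(b\log b)}=e^{o(n)}$ and $3^5<e^6$. Hence $c_Y\le e^{6n}$ for large $b$. Likewise $d_Y\le q^2|U|$ gives $2d_Y+1\le e^{6n}$. Lemma \ref{lem:simple} produces the required graph $X$.
\end{proof}

\subsection{A Lamplighter on Two Sites}\label{sec:ex-lamp}

The next example has an abelian subgroup of index two. It shows that Theorem \ref{thm:abelian-upper} fails even for groups this close to being abelian.

\begin{prop}\label{prop:lamp}
For all integers $n\ge1$ and $q\ge3$, there is a connected Cayley graph $X$ of degree at most $9nq^3$ such that
\[
c_X\le14nq^3\cdot100^n\qquad\text{and}\qquad m_X\big([\lambda_2,(1+1/q)\lambda_2]\big)\ge2(q^n-1).
\]
\end{prop}

To deduce the second part of Theorem \ref{thm:window}, take $n=\lfloor(\log K)/10\rfloor$ and $q=\lfloor d^{1/10}\rfloor$. For large $K$, the degree is at most $d^{1/2}d^{3/10}\le d$, and $c_X\le14nK^{0.3}K^{0.47}\le K$. Moreover, $q^n=d^{\Omega(\log K)}$ and $1/q\le2d^{-1/10}$.

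\begin{proof}
Let $A:=(\Z/q)^n$. The vertices of $Y$ are triples $(a_1,a_2,\sigma)\in A\times A\times\{1,2\}$. Changing one coordinate of $a_\sigma$ by $\pm1$ is an edge of weight $q^3$, and changing $\sigma$ is an edge of weight $1$. This is a weighted Cayley graph of $A\wr\Z/2$, with $d_Y=2nq^3+1\le3nq^3$.

For a character $\chi$ of $A$, put $y(\chi):=q^3\sum_{i=1}^n|\chi(e_i)-1|^2$. If $\chi$ is nontrivial, then
\[
y(\chi)\ge4q^3\sin^2(\pi/q)\ge16q.
\]
On functions of the form $\chi_1(a_1)\chi_2(a_2)g(\sigma)$, the operator $L_Y$ acts by the matrix
\[
\begin{pmatrix}1+y(\chi_1)&-1\\-1&1+y(\chi_2)\end{pmatrix}.
\]
If both characters are trivial, its eigenvalues are $0$ and $2$. If neither is trivial, they are at least $16q$. If exactly one is trivial and the other has $y(\chi)=y$, then the smaller eigenvalue is
\begin{equation}\label{eq:split}
1-\frac{\sqrt{y^2+4}-y}2\in\Big[1-\frac1{16q},\,1\Big].
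\end{equation}
So every nonzero eigenvalue of $L_Y$ is at least $1-\frac1{16q}$, and $2(q^n-1)$ of them are at most $1$. These all lie within a factor $1+1/q$ of the smallest.

Let $v(r)$ be the size of a ball of radius $r$ in $A\times A$, with its standard generators. For integers $r\ge1$,
\[
v(r-1)\le|B_Y(r)|\le2v(r).
\]
Divide each coordinate of an integer vector by $5$, rounding toward zero. This writes every element of length at most $5r$ as five times an element of length at most $r$, plus an element of $[-4,4]^{2n}$. Hence $v(5r)\le100^nv(r)$.

If $r=\lfloor R\rfloor\ge2$, then $2r+1\le5(r-1)$, and so $|B_Y(2R)|\le2\cdot100^n|B_Y(R)|$. If $R<2$, then $|B_Y(2R)|\le2v(3)\le2\cdot49^n$. Thus $c_Y\le2\cdot100^n$, and Lemma \ref{lem:simple} finishes the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

We end with two questions left by our results.

\subsection*{Exact Multiplicity for Nonabelian Groups}
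The eigenvalues in \eqref{eq:split} depend on $y$, so Proposition \ref{prop:lamp} does not give a large exact multiplicity. Theorem \ref{thm:main-detailed} does, but its graphs are not vertex transitive.

\begin{openprob}
Does every connected Cayley graph with $c_X\le K$ satisfy $m_2(X)\le K^{O(\log\log K)}$?
\end{openprob}

Our examples restrict the form of any proof. It would have to distinguish one orbit from $K$ orbits, and it would have to separate eigenvalues whose ratio is $1+O(K^{-1/10})$.

\subsection*{Large Poincar\'e Constants}
Theorem \ref{thm:LM} is a case of the two-parameter bound $m_2(X)\le c_X^{O(\log c_X+\log P_X)}$ from \cite{LM08}. Theorem \ref{thm:main} shows that this is sharp when the same bound is imposed on both constants. Since the degree is less than $c_X$, our use of weights does not extend to fixed $c_X$ and large $P_X$.

\begin{openprob}
For fixed large $c$ and $P\to\infty$, are there regular graphs with $c_X\le c$, $P_X\le P$ and $m_2(X)\ge P^{\Omega(\log c)}$?
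\end{openprob}

\appendix
\section{The upper bound for general Cayley graphs}\label{sec:appendix}

We prove the first part of Theorem \ref{thm:window}. The outline follows \cite{LM08}, with the local Poincar\'e inequality replaced by the averaging inequality of Coulhon and Saloff-Coste \cite{CS93}. We may assume that $X=\Cay(G,S)$ has degree exactly $d$. Let $D$ be its diameter, and put $J:=\lceil\log K\rceil$.

\begin{proof}
\noindent{\em Step 1: a bound on $\lambda_2$.}
We give a short proof of the estimate $\lambda_2=O(J^2/D^2)$ from \cite[Theorem 3.3]{LM08}. Let $\delta:=D/(4J)$ and $r_j:=D/4+j\delta$. Since $|B(r_J)|\le K|B(r_0)|$, some $0\le j<J$ satisfies $|B(r_{j+1})|\le e|B(r_j)|$. Writing $|x|$ for word length, define
\[
f(x):=\min\big\{1,\ \max(r_{j+1}-|x|,0)/\delta\big\}.
\]
Then $\|f\|^2\ge|B(r_j)|$ and $\langle f,\Delta f\rangle\le|B(r_{j+1})|/\delta^2$.

The function $f$ vanishes when $|x|\ge D/2$. Hence its left translate $f'$ by an element of length $D$ has support disjoint from that of $f$. The difference $f-f'$ has mean zero, squared norm $2\|f\|^2$, and energy at most $4\langle f,\Delta f\rangle$. Therefore
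\begin{equation}\label{eq:lambda2}
\lambda_2\le2e/\delta^2=32eJ^2/D^2.
\end{equation}

\medskip
\noindent{\em Step 2: averaging over a ball.}
Let $R:=1/(4\sqrt{d\lambda_2})$, and define
\[
M_Rf(x):=\frac1{|B(R)|}\sum_{g\in B(R)}f(xg).
\]
Let $f$ lie in the span of the eigenfunctions with eigenvalue at most $2\lambda_2$. For each $s\in S$,
\[
\|f(\cdot\,s)-f\|^2\le2d\langle f,\Delta f\rangle\le4d\lambda_2\|f\|^2.
\]
Telescoping along words of length at most $R$ gives $\|M_Rf-f\|\le2R\sqrt{d\lambda_2}\,\|f\|=\|f\|/2$. Thus $\|M_Rf\|\ge\|f\|/2$. Summing over an orthonormal basis of this span, we find
\[
\tfrac14\,m_X([0,2\lambda_2])\le\|M_R\|_{\mathrm{HS}}^2=\frac{|B(D)|}{|B(R)|}.
\]
By \eqref{eq:lambda2}, $D/R\le40J\sqrt d$. Iterating the doubling condition now yields
\[
m_X([0,2\lambda_2])\le4K^{1+\log_2(40J\sqrt d)}=(d\log K)^{O(\log K)}.\qedhere
\]
\end{proof}

\end{document}
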